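\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\srb}{\mu_{\rm SRB}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Stability index for riddled basins of general smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a $C^2$ map leave invariant a submanifold of arbitrary codimension that contains a hyperbolic attractor $A$. Suppose that the top normal Lyapunov exponent is negative for the SRB measure and positive for some other invariant measure. We prove that among the points at distance at most $\epsilon$ from the submanifold, a fraction $\epsilon^{s_*+o(1)}$ is missing from the local basin of $A$. Here $s_*$ is the positive zero of a subadditive pressure function. Apart from invertibility of the normal derivative, nothing is assumed about the form of the map off the submanifold. In particular it need not be a skew product.

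We also show that the stability index of Podvigina and Ashwin equals $s_*(\Lambda-\Gamma)/\Lambda$ at typical points that have a single unstable exponent $\Lambda$ and top normal exponent $\Gamma<\Lambda$. This needs no further condition in codimension one. In higher codimension it holds under an irreducibility condition, which cannot be dropped, and, for invertible maps, a bunching condition. Such formulas were known for skew products with monotone one-dimensional fibre maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Symmetric systems and systems of coupled identical units have invariant submanifolds. A chaotic attractor $A$ inside such a submanifold carries many invariant measures, and these usually have different normal Lyapunov exponents. If typical orbits on $A$ attract in the normal direction while exceptional ones repel, then $A$ attracts a set of positive volume, but this set can have holes arbitrarily close to every point of $A$. These are the riddled basins of Alexander, Yorke, You and Kan \cite{AYYK}; see \cite{ABS} for their qualitative theory.

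Ott, Sommerer, Alexander, Kan and Yorke \cite{Ott} predicted from a diffusion approximation that the holes occupy a fraction $\epsilon^{|\Gamma|/D}$ of the points at distance $\epsilon$ from the submanifold. Here $\Gamma$ is the typical normal exponent, assumed close to zero, and $2D$ is the asymptotic variance of its fluctuations. Podvigina and Ashwin \cite{PA} later introduced the stability index, which measures the same effect near an individual point.

Keller \cite{K14} evaluated both quantities by thermodynamic formalism for chaotically driven concave interval maps. Further classes were treated in \cite{K17,RA,WW,GK}. All these papers deal with skew products with monotone one-dimensional fibre maps, so that the basin is bounded by the graph of a function. Mutually coupled systems are generally not of this kind. The normal variable acts back on the motion along the submanifold, and there are often several normal directions. There is then no driving orbit and no boundary graph. Moreover the normal derivative is a matrix cocycle, whose growth is not a Birkhoff sum.

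Our aim is to prove the scaling laws in this general situation. For random systems, exponents given by zeros of moment Lyapunov functions are familiar from the work of Kesten \cite{Kesten} and of Baxendale and Stroock \cite{BS}. In our setting the only source of randomness is the initial condition, and volume has to be controlled along orbits that may expand much faster across the submanifold than along it. We do this by measuring the normal variable in a unit that changes along the orbit. In that unit the normal direction is not expanded, and the feedback is a small perturbation.

\subsection{The class of systems}
Let $M$ be a smooth Riemannian manifold with volume $m$, and let $f:M\to M$ be $C^2$. Let $N\subset M$ be a smooth, properly embedded submanifold of codimension $d_\perp\ge1$ with $f(N)\subseteq N$. Put $T=f|_N$.

\begin{hypothesis}\label{h1}
One of the following holds.
\begin{enumerate}
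\item[a)] $N$ is compact and connected, $T$ is expanding, and $A=N$.
\item[b)] $A\subseteq N$ is a compact, topologically mixing hyperbolic attractor of $T$, and $T$ is a diffeomorphism on a neighbourhood of $A$.
\end{enumerate}
\end{hypothesis}

Thus $A$ has arbitrarily small \emph{trapping neighbourhoods}, that is, open sets $V\subseteq N$ with $T\overline V\subseteq V$ and $\bigcap_nT^n\overline V=A$. In case a) we take $V=N$. Let $T_xN=E^u_x\oplus E^s_x$ be the hyperbolic splitting, with dimensions $d_u$ and $d_s$; in case a), $d_s=0$. We use adapted Euclidean norms on $E^u$ and $E^s$ and put $|v|=\max\{|v^u|,|v^s|\}$. We fix $\lambda>1$ such that $DT$ expands $E^u$ and contracts $E^s$ by at least the factor $\lambda$, and such that forward or backward asymptotic orbits in $A$ approach each other at the rate $O(\lambda^{-|k|})$. Write $J_n(x)=|\det DT^n|_{E^u_x}|$ and $J=J_1$. Birkhoff sums under $T$ are denoted by $S_n$, and topological pressure on $A$ by $P$.

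We use the following classical facts \cite{Bowen,RuelleTF}. The map $T|_A$ has the shadowing property, and its entropy function $\nu\mapsto h_\nu$ is upper semicontinuous. Each set $W^s(x)=\{z\in A:d(T^kz,T^kx)\to0\}$ is dense in $A$. Finally $P(-\log J)=0$, and the SRB measure $\srb$ is the only equilibrium state of $-\log J$.

Let $E^\perp$ be the normal bundle of $N$. Let $G_x:E^\perp_x\to E^\perp_{Tx}$ be the normal derivative, that is, $Df(x)$ followed by orthogonal projection, and put $G^n_x=G_{T^{n-1}x}\cdots G_x$.

\begin{hypothesis}\label{h2}
$G_x$ is invertible for all $x\in A$.
\end{hypothesis}

For an invariant probability measure $\nu$ on $A$ define
\[
\Gamma(\nu)=\inf_{\ell\ge1}\int\gamma_\ell\,d\nu=\lim_{\ell\to\infty}\int\gamma_\ell\,d\nu,\qquad \gamma_\ell=\tfrac1\ell\log\|G^\ell\| .
\]
If $\nu$ is ergodic, this is its top normal Lyapunov exponent.

\begin{hypothesis}\label{h3}
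$\Gamma(\srb)<0$, and $\Gamma(\nu)>0$ for some invariant $\nu$.
\end{hypothesis}

\begin{example}[\textbf{Mutually coupled doubling maps}]\label{ex}
On $\mathbb T^2$ let
\[
f(x_1,x_2)=\bigl(2x_1+b(x_1)\sin2\pi(x_2-x_1),\ 2x_2+b(x_2)\sin2\pi(x_1-x_2)\bigr),
\]
where $4\pi b(x)=2-e^{\cos2\pi x-r}$ and $0<r<1$. On the diagonal $N$ the map is $x\mapsto2x$, and $G_x=e^{\cos 2\pi x-r}$. Lebesgue measure has $\Gamma=-r$ and the fixed point $0$ has $\Gamma=1-r$, so all hypotheses hold. The difference $x_1-x_2$ acts back on the mean of the two coordinates.
\end{example}

\section{Main results}
Hypotheses \ref{h1}--\ref{h3} are in force from now on. The basin of $A$ is $\BB=\{w\in M:\dist(f^nw,A)\to0\}$, and its $\delta$-local basin is
\[
\BB_\delta=\{w\in\BB:\dist(f^nw,A)<\delta\text{ for all }n\ge0\}.
\]
For $w$ close to $A$ we call $\dist(w,N)$ the \emph{height} of $w$, and we denote the nearest point of $N$ by $\pi w$. For $V\subseteq N$ let $V_\epsilon$ be the set of points of height less than $\epsilon$ with $\pi w\in V$.

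\subsection{Global scaling properties}
For $s\ge0$ consider the subadditive pressure (compare \cite{CFH})
\begin{equation}\label{psi}
\psi(s)=\sup_\nu\Bigl(h_\nu-\int\log J\,d\nu+s\,\Gamma(\nu)\Bigr).
\end{equation}
The expression in brackets is affine and upper semicontinuous in $\nu$, so the supremum is attained at an ergodic measure. The functions $\nu\mapsto\int\gamma_\ell\,d\nu$ decrease to $\Gamma$ along $\ell=2^j$. By upper semicontinuity and compactness,
\begin{equation}\label{approx}
P(-\log J+s\gamma_{2^j})\searrow\psi(s)\qquad(j\to\infty).
\end{equation}
The function $\psi$ is convex, $\psi(0)=0$, and $\psi(s)\to\infty$ by Hypothesis~\ref{h3}. For large $j$ the left side of \eqref{approx} has derivative $\int\gamma_{2^j}\,d\srb<0$ at $s=0$. Hence $\psi$ has a unique positive zero $s_*$, and $\psi<0$ on $(0,s_*)$.

Fix an ergodic measure $\nu_*$ that attains the supremum at $s_*$, and write $\Gamma_*=\Gamma(\nu_*)$ and $\chi_*=\int\log J\,d\nu_*$. Since $\psi<0$ on $(0,s_*)$, we have $\Gamma_*>0$, and
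\begin{equation}\label{sstar}
s_*=\frac{\chi_*-h_{\nu_*}}{\Gamma_*}=\min_{\Gamma(\nu)>0}\frac{\int\log J\,d\nu-h_\nu}{\Gamma(\nu)} .
\end{equation}

\begin{theorem}\label{T1}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$. Let $V\subseteq N$ be an open set that meets $A$ and is contained in a trapping neighbourhood whose closure lies in the open $\delta$-neighbourhood of $A$. Then
\[
\lim_{\epsilon\to0}\frac1{\log\epsilon}\log\frac{m(V_\epsilon\setminus\BB_\delta)}{m(V_\epsilon)}=s_* .
\]
\end{theorem}

The exponent therefore depends only on $T$ and $G$. It does not depend on the feedback, on the nonlinear terms, on $\delta$ or on $V$. No domination, bunching or irreducibility of $G$ is needed. Near the blowout point, where $\Gamma(\srb)$ changes sign, we obtain the law of \cite{Ott}. For skew products this connection was noted in \cite{K17}.

\begin{corollary}\label{C1}
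Let $d_\perp=1$. Let $f_r$ be maps as above with a common restriction $T$, whose normal derivatives converge in $C^1$ to a nowhere vanishing $G_0$ as $r\to0$. Suppose that $\log|G_0|$ has mean zero and asymptotic variance $2D>0$ under $\srb$. If $\Gamma_r=\int\log|G_r|\,d\srb<0$, then $s_*(r)=(1+o(1))\,|\Gamma_r|/D$.
\end{corollary}

\begin{proof}
Here $\psi_r(s)=P(-\log J+s\log|G_r|)$. Pressure is analytic on H\"older potentials, and its second derivative is the asymptotic variance \cite{RuelleTF}. So $\psi_r(s)=s\Gamma_r+(D+o(1))s^2$ as $(r,s)\to0$, which locates the zero.
\end{proof}

\subsection{Local scaling properties}
Let $U_\epsilon(x)$ be the $\epsilon$-ball in $M$ around $x\in A$, and put
\[
\Sigma_\epsilon(x)=\frac{m(U_\epsilon(x)\cap\BB_\delta)}{m(U_\epsilon(x))},\quad
\sigma_+(x)=\lim_{\epsilon\to0}\frac{\log(1-\Sigma_\epsilon(x))}{\log\epsilon},\quad
\sigma_-(x)=\lim_{\epsilon\to0}\frac{\log\Sigma_\epsilon(x)}{\log\epsilon}.
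\]
The stability index is $\sigma=\sigma_+-\sigma_-$. The local index of \cite{PA} is its limit as $\delta\to0$; our formula does not depend on $\delta\le\delta_0$.

For a continuous invariant subbundle $W\subseteq E^\perp|_A$ let $\Gamma_W(\nu)$ be the top exponent of $G|_W$. Given an ergodic measure $\mu$, we consider two conditions.
\begin{enumerate}
\item[(I)] Every non-zero continuous invariant subbundle $W$ with $\Gamma_W(\mu)=\Gamma(\mu)$ satisfies $\Gamma_W(\nu_*)=\Gamma_*$.
\item[(B)] $\|G_x\|\,\|G_x^{-1}\|\,\|DT|_{E^s_x}\|<1$ for all $x\in A$.
\end{enumerate}
Condition (I) holds if $G$ is irreducible, that is, has no proper non-zero continuous invariant subbundle. Condition (B) is void for expanding $T$. Both hold if $G$ is conformal, and in particular \emph{both always hold in codimension one}.

\begin{theorem}\label{T2}
Let $0<\delta\le\delta_0$. Let $\mu$ be an ergodic measure on $A$ whose $d_u$ unstable exponents are all equal to $\Lambda$, and suppose that $\Gamma:=\Gamma(\mu)<\Lambda$. Then the following holds for $\mu$-a.e.\ $x$.
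\begin{enumerate}
\item[1.] $\sigma_-(x)=0$ and
$\displaystyle\liminf_{\epsilon\to0}\frac{\log(1-\Sigma_\epsilon(x))}{\log\epsilon}\ge\frac{\Lambda-\Gamma}{\Lambda}\,s_*$.
\item[2.] If {\rm(I)} and {\rm(B)} hold, then the stability index exists and
\begin{equation}\label{index}
\sigma(x)=\frac{\Lambda-\Gamma}{\Lambda}\,s_* .
\end{equation}
\end{enumerate}
\end{theorem}

If $d_u=1$, the assumptions on the exponents are automatic for $\mu=\srb$. In Example~\ref{ex} we get $\sigma(x)=s_*(1+r/\log2)$ for Lebesgue-a.e.\ $x$ on the diagonal. There $2D=1/2$, so $s_*\sim4r$ as $r\to0$.

\begin{remark}
Condition (I) cannot be dropped. Let $(x,y_1)\mapsto(Tx,g(x)y_1)$ satisfy our hypotheses with $d_u=d_\perp=1$, and let $\Gamma_1=\int\log|g|\,d\srb$. Add a coordinate $y_2\mapsto by_2$ with $\Gamma_1<\log b<0$. This changes neither $s_*$ nor the index $s_*(1-\Gamma_1/\Lambda)$, but it changes $\Gamma(\srb)$ to $\log b$.
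\end{remark}

\begin{remark}
Formula \eqref{index} has the form of the first case of \cite[Theorem 3]{K14}. The sign of $\Gamma$ is opposite because the subgraph studied there is a basin for the inverse fibre maps. We do not treat the case $\Gamma\ge\Lambda$, in which \cite{K14} finds negative indices, nor discontinuous base maps. We also leave open the value of the index at points with several distinct unstable exponents. Theorem~\ref{T1} has no restriction on the exponents.
\end{remark}

\subsection{The full basin}
An orbit that leaves a neighbourhood of $A$ may come back, so a statement about $\BB$ needs an assumption that $\BB$ really has holes. A qualitative one is enough. For $x\in A$ we use the chart $\Phi_x(v,y)$, $v\in T_xN$, $y\in E^\perp_x$, defined as follows: transport $y$ parallel along the geodesic of $N$ with initial vector $v$, and apply the exponential map of $M$. The height of $\Phi_x(v,y)$ is $|y|$.
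\begin{enumerate}
\item[(R)] There is an open set $O$ disjoint from $\BB$ such that for each small $\rho>0$ there is $H>0$ with this property: $O$ meets every disc $\{\Phi_x(p+v^s(p),y(p)):p\in E^u_x,\ |p|\le\rho\}$ for which $x\in A$, the functions $v^s$ and $y$ are $1$-Lipschitz, $|v^s|\le\rho$ and $0<|y|\le H$.
\end{enumerate}
In words, unstable discs that are close to $A$ and do not touch $N$ meet a hole. One may think of $O$ as the open basin of another attractor.

\begin{theorem}\label{T3}
If {\rm(R)} holds, Theorems \ref{T1} and \ref{T2} remain true with $\BB$ in place of $\BB_\delta$.
\end{theorem}

Section~\ref{s3} provides the distortion estimates. In Section~\ref{s4} we bound the volume of escaping sets from above and below, and prove Theorem~\ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section~\ref{s5}.

\section{Distortion estimates}\label{s3}

\subsection{Cocycle distortion}
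We call a forward or backward half orbit \emph{$\mu$-generic} if its empirical measures converge to $\mu$. This property passes to asymptotic half orbits. The first lemma is standard.

\begin{lemma}\label{L1}
Let $a_k$ be continuous functions on $A$ with $a_{i+j}\le a_i+a_j\circ T^i$, and put $a(\mu)=\inf_k\frac1k\int a_k\,d\mu$, assumed finite. For each $\ell$ there is $C_\ell$ such that
\begin{equation}\label{block}
a_k\le S_k(a_\ell/\ell)+C_\ell\qquad(k\ge0).
\end{equation}
For each $\mu$-generic half orbit $(z_k)$ and each $\eta>0$ there is $K$ such that, for all its indices $i\le j$,
\begin{equation}\label{generic}
a_{j-i}(z_i)\le(j-i)\,a(\mu)+K+\eta(|i|+|j|).
\end{equation}
\end{lemma}

\begin{proof}
Cut an orbit segment of length $k$ into blocks of length $\ell$ and two short end pieces. Averaging over the $\ell$ possible offsets gives \eqref{block}. For \eqref{generic}, take $\ell$ large and use the convergence of the Birkhoff averages of $a_\ell$.
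\end{proof}

The next lemma is a simple case of Ruelle's perturbation theorem \cite{Ruelle79}.

\begin{lemma}\label{L2}
Let $B_k,B_k'$ $(k\ge1)$ be invertible matrices with $\|B_k-B_k'\|\le\beta\lambda^{-k}$, and let $\xi_{k-1}=B_k\xi_k$. Suppose that for some $\gamma\in\mathbb R$, uniformly in $j\le k$,
\[
|\xi_k|=e^{-k\gamma+o(k)},\qquad\|B_{j+1}\cdots B_k\|\le e^{(k-j)\gamma+o(k)} .
\]
Then there are vectors with $\xi'_{k-1}=B'_k\xi'_k$ and $|\xi'_k-\xi_k|/|\xi_k|\to0$. For fixed $(B_k)$ and $(\xi_k)$ they can be chosen so that $\xi_0'\to\xi_0$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Consider the equation
\[
\xi'_j=\xi_j+\sum_{k>j}B_{j+1}\cdots B_{k-1}(B'_k-B_k)\xi_k'\qquad(j\ge j_0)
\]
in the norm $\|\xi'\|=\sup_j|\xi'_j|/|\xi_j|$. The $k$-th summand is at most $C\beta\lambda^{-k/2}|\xi_j|\,\|\xi'\|$. So the right side is a contraction if $j_0$ is large, and also for $j_0=0$ if $\beta$ is small. The solution satisfies $|\xi_j'-\xi_j|\le C\beta\lambda^{-j/2}|\xi_j|$. Applying $B_j$ to the equation gives $B'_j\xi'_j=\xi'_{j-1}$, and this relation also defines $\xi'_j$ for $j<j_0$.
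\end{proof}

When we apply this lemma to $G$, we identify nearby fibres by parallel transport. Note that $G$ is Lipschitz, because $f$ is $C^2$.

\subsection{Volume distortion}
In our charts,
\[
\Phi_{Tx}^{-1}f\Phi_x(v,y)=\bigl(DT(x)v+R(v,y),\ G_xy+Q(v,y)\bigr).
\]
Here $R(0,0)=0$, and $Q(v,0)=0$ because $N$ is invariant. Since $f$ is $C^2$, there is $C_0$ such that for all $x\in A$ and all small $(v,y)$,
\begin{equation}\label{RQ}
\|\partial_vR\|,\ \|\partial_yQ\|\le C_0(|v|+|y|),\qquad\|\partial_yR\|\le C_0,\qquad\|\partial_vQ\|\le C_0|y| .
\end{equation}

A \emph{tube} along an orbit $x_0,\dots,x_n$ in $A$ consists of radii $\rho_k>0$, norms $|\cdot|_k$ on $E^\perp_{x_k}$, and numbers $H_k^-,H_k>0$ with
\[
H_k^-|y|_k\le|y|\le H_k|y|_k .
\]
Its $k$-th box $P_k$ is the unit ball of the norm $\|(v,y)\|_k=\max\{|v|/\rho_k,|y|_k\}$. We identify $P_k$ with its image under $\Phi_{x_k}$. A \emph{$u$-disc} in $P_k$ is the graph, contained in $P_k$, of a map $v^u\mapsto(v^s,y)$ that is defined on $|v^u|\le\rho_k$ and is $1$-Lipschitz for $\|\cdot\|_k$. Put
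\[
\kappa_k=\rho_k+\frac{H_k}{\rho_k},\qquad\tau_k=3C_0\,\frac{\rho_kH_k}{H^-_{k+1}} .
\]
If $\kappa_k$ is small, then $H_k\le\rho_k$, and \eqref{RQ} gives
\begin{equation}\label{Q}
|Q(v,y)|\le\tau_kH^-_{k+1}|y|_k\qquad\text{on }P_k .
\end{equation}

The following is a version of the Bowen--Ruelle volume lemma \cite{Bowen}. It places no bound on the normal expansion.

\begin{proposition}\label{P1}
There are $\kappa,C_1>0$ with the following property. Suppose that a tube satisfies $\kappa_k\le\kappa$ for $k\le n$, and
\begin{equation}\label{tube}
\rho_k\le\rho_{k+1}\le\sqrt\lambda\,\rho_k,\qquad|G_{x_k}y|_{k+1}\le(1-\tau_k)|y|_k\qquad(k<n).
\end{equation}
Take any $u$-disc in $P_0$. Those of its points $w$ for which $f^kw\in P_k$ for all $k\le n$ are mapped by $f^n$ bijectively onto a $u$-disc in $P_n$. The induced map $v^u_0\mapsto v^u_n$ is bi-Lipschitz, and its Jacobian lies a.e.\ between the two numbers $J_n(x_0)\exp(\pm C_1\sum_{k<n}\kappa_k)$.
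\end{proposition}

\begin{proof}
It suffices to treat one step. Consider two points of $P_k$ at $\|\cdot\|_k$-distance $\Delta$. By \eqref{RQ} the values of $R$ and $Q$ at these points differ by
\[
|\Delta R|\le(2C_0\rho_k^2+C_0H_k)\Delta\le2C_0\kappa_k\rho_k\Delta,\qquad
|\Delta Q|_{k+1}\le\frac{3C_0\rho_kH_k}{H_{k+1}^-}\Delta=\tau_k\Delta .
\]
Choose $\kappa$ so that $\lambda^{-1}+2C_0\kappa\le1$ and $2C_0\kappa\le\lambda-\sqrt\lambda$. By \eqref{tube}, the $(v^s,y)$-component of the map is then $1$-Lipschitz from $\|\cdot\|_k$ to $\|\cdot\|_{k+1}$. It vanishes at $0$, so its values have norm at most $1$.

On a $u$-disc the $v^u$-component has the form $p\mapsto DTp+r(p)$, where $\operatorname{Lip}r\le2C_0\kappa_k$ and $|r|\le2C_0\kappa_k\rho_k$. This map expands distances by at least $\sqrt\lambda\ge\rho_{k+1}/\rho_k$. Its image contains every $p'$ with $|p'|\le\rho_{k+1}$, because $p\mapsto DT^{-1}(p'-r(p))$ is a contraction of the ball $|p|\le\rho_k$ into itself. Hence the part of the image of the disc that lies in $P_{k+1}$ is a $u$-disc. The Jacobian lies between $J(x_k)(1\pm2C_0\kappa_k)^{d_u}$.
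\end{proof}

\section{The volume of the holes: Proof of Theorem \ref{T1}}\label{s4}

\subsection{The upper estimate}
The next proposition is formulated so that it serves both the global and the local problem.

\begin{proposition}\label{P2}
Let $0<s<s_*$ and $\delta>0$. Let $\eta>0$ be small, let $\ell$ be a large power of $2$, and put $\phi=-\log J+s\gamma_\ell$. There are $\rho',C>0$ and a trapping neighbourhood $V'$ such that the following holds. Let $x\in A$, $n_1\ge0$, and let $W\subseteq V'_\epsilon$ be measurable. Assume that
\begin{equation}\label{follow}
d(f^kw,T^kx)\le\rho'\quad(w\in W,\ 0\le k<n_1),\qquad
\epsilon\,e^{S_k\gamma_\ell(x)+4\eta k}\le C^{-1}\quad(0\le k\le n_1).
\end{equation}
Then
\[
m(W\setminus\BB_\delta)\le C\,(\diam W)^{d_s}\,\epsilon^{d_\perp+s}\exp\bigl(S_{n_1}\phi(x)+(2+3s)\eta n_1\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{approx} we may assume that $P(\phi)+(2+3s)\eta<0$.

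\emph{Step 1: tubes.} For $z\in A$ and $y\in E^\perp_z$ let
\[
|y|'_z=\sum_{k\ge0}e^{-S_k\gamma_\ell(z)-k\eta}\,|G^k_zy| .
\]
By \eqref{block}, $|y|\le|y|_z'\le C_2|y|$ for some $C_2$. Also $|G_zy|'_{Tz}\le e^{\gamma_\ell(z)+\eta}|y|_z'$. Along the orbit $z_k=T^kz$ put
\[
H_k(z)=C_2\,\epsilon\,e^{S_k\gamma_\ell(z)+3\eta k},\qquad|y|_k=|y|'_{z_k}/H_k,\qquad H_k^-=H_k/C_2,\qquad\rho_k=\rho .
\]
Then $|Gy|_{k+1}\le e^{-2\eta}|y|_k$. Fix $\rho$, independently of $z$ and $\epsilon$, so small that $\tau_k\le e^{-\eta}-e^{-2\eta}$, $2\rho\le\kappa$ and $2C_1\rho\le\eta$. As long as $H_k\le\rho^2$ we have $\kappa_k\le2\rho$, so Proposition~\ref{P1} applies. Moreover, by \eqref{Q}, a point $(v_k,y_k)\in P_k$ then has an image with
\begin{equation}\label{contr}
|y_{k+1}|_{k+1}\le e^{-\eta}|y_k|_k .
\end{equation}

Choose $\rho'$ so that points within $3\rho'$ of $z\in A$ have $|v|\le\rho$ in the chart $\Phi_z$, and so that $\gamma_\ell$ and $\phi$ vary by at most $\eta$ over distances $2\rho'$. Choose $\delta'\le\delta$ so that every finite or infinite forward $f$-orbit in the $\delta'$-neighbourhood of $A$ is $\rho'$-shadowed by an orbit in $A$. Finally choose a trapping neighbourhood $V'$ and $\bar H\le\rho^2$ so small that each $w$ with $\pi w\in V'$ and height at most $\bar H$ satisfies $\pi fw\in V'$, and both $w$ and $fw$ lie within $\delta'$ of $A$. Let
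\[
n(z)=\inf\{k:H_k(z)>\bar H\}.
\]

\emph{Step 2: covering.} Let $w\in W\setminus\BB_\delta$, and let $n'\le\infty$ be the first time at which its height exceeds $\bar H$. Some $z\in A$ $\rho'$-shadows $w$ up to and including time $n'$. By induction from \eqref{contr}, the height of $f^kw$ is at most $e^{-\eta k}H_k(z)$ for all finite $k\le\min\{n',n(z)\}$. Thus $n'<n(z)$ is impossible. So is $n'=n(z)=\infty$: the heights would tend to zero with $\pi f^kw\in V'$, which forces $w\in\BB_\delta$. Hence $n(z)$ is finite and $n(z)\le n'$. By \eqref{follow} and the choice of $\rho'$, also $n(z)>n_1$ if $C$ is large.

Let $Z_n$ be the set of points $z$ obtained in this way with $n(z)=n$. Let $F_n\subseteq Z_n$ be a maximal subset whose elements are pairwise more than $\rho'$ apart at some time in $[n_1,n)$. Points of $Z_n$ stay within $2\rho'$ of the orbit of $x$ before time $n_1$. So for each $w\in W\setminus\BB_\delta$ there are $n>n_1$ and $z\in F_n$ with $d(f^kw,T^kz)\le3\rho'$ for all $k<n$. By \eqref{contr}, $f^kw$ lies in the box $P_k$ of $z$ for all $k<n$.

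\emph{Step 3: summation.} Fix $z\in F_n$ and foliate $P_0$ by the $u$-discs on which $v^s$ and $y$ are constant. By Proposition~\ref{P1} and Fubini's theorem, the points of $W$ that stay in the boxes of $z$ for $k<n$ have volume at most
\[
C(\diam W)^{d_s}\epsilon^{d_\perp}e^{\eta n}J_n(z)^{-1}.
\]
Multiplying by $(H_n(z)/\bar H)^s\ge1$ and summing, we obtain
\[
m(W\setminus\BB_\delta)\le C(\diam W)^{d_s}\epsilon^{d_\perp+s}\sum_{n>n_1}e^{(1+3s)\eta n}\sum_{z\in F_n}e^{S_n\phi(z)} .
\]
The set $T^{n_1}F_n$ is $(n-n_1,\rho')$-separated. By the definition of pressure, the inner sum is therefore at most $C\exp\bigl(S_{n_1}\phi(x)+\eta n_1+(n-n_1)(P(\phi)+\eta)\bigr)$. The remaining series is geometric.
\end{proof}

\subsection{The lower estimate}
We construct escaping points that first follow a measure $\mu$ as in Theorem~\ref{T2} and then follow $\nu_*$. For Theorem~\ref{T1} only the second stage is used. Fix $a\ge1$ with $\|G^{\pm1}\|\le e^a$, put
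\[
c=\min\{\Gamma_*/4,\ \tfrac12\log\lambda\},\qquad L=2a/c,
\]
and fix $q$ such that $\Gamma_q:=\int\gamma_q\,d\nu_*$ satisfies $L(\Gamma_q-\Gamma_*)\le\Gamma_*/4$. Let $g(k)=k\Gamma_*$ for $k\ge0$ and $g(k)=k\Gamma$ for $k\le0$.

An \emph{$(\eta,K)$-path} is a full orbit $(z_k)_{k\in\mathbb Z}$ in $A$ together with vectors $\xi_k\in E^\perp_{z_k}$, where $\xi_{k+1}=G\xi_k$ and $|\xi_0|=1$, such that the following holds for all $i\le j$, with $e_{ij}=K+\eta(|i|+|j|)$:
\begin{enumerate}
\item[(P1)] $\log\|G_{z_i}^{j-i}\|\le g(j)-g(i)+e_{ij}$ and $\bigl|\log|\xi_j|-g(j)\bigr|\le e_{0j}$;
\item[(P2)] $|S_j\gamma_q(z_0)-j\Gamma_q|\le e_{0j}$ and $\log J_j(z_0)\le j\chi_*+e_{0j}$, if $j\ge0$;
\item[(P3)] $\log J_{j-i}(z_i)\le(j-i)d_u\Lambda+e_{ij}$ and $\log\|(DT^{j-i}|_{E^u_{z_i}})^{-1}\|\le-(j-i)\Lambda+e_{ij}$, if $j\le0$.
\end{enumerate}
A \emph{half path} is defined in the same way with non-negative indices only; it does not involve $\mu$. Suppose that an orbit has a $\nu_*$-generic future and a $\mu$-generic past, and that $\log|\xi_k|=g(k)+o(|k|)$. By Lemma~\ref{L1} it is then, for each $\eta$, an $(\eta,K)$-path for some $K$. The same holds for half paths.

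Below, the constants implied by $O(\eta t)$ depend only on $f$, $\nu_*$ and $\mu$. All assertions are made for small $\eta$ and for $t\ge t_0(\eta,K)$.

\begin{proposition}\label{P3}
There is $\delta_0>0$, independent of $\mu$, $\eta$ and $K$, with the following property. Consider either an $(\eta,K)$-half path with $n_1=0$ and $d=d_\perp$, or an $(\eta,K)$-path with an integer $n_1$ satisfying $|n_1-t/\Lambda|\le\eta t$ and $d=\dim M$. Put $n_2=\lfloor(t-n_1\Gamma)/\Gamma_*\rfloor$. Then there is a measurable set $X$, disjoint from $\BB_{\delta_0}$, such that:
\begin{enumerate}
\item[1.] $m(X)\ge\exp(-td-n_2\chi_*-O(\eta t))$.
\item[2.] $d(f^{k+n_1}w,z_k)\le e^{-\eta t}$ for $w\in X$ and $-n_1\le k\le n_2-O(\eta t)$.
\item[3.] The points of $X$ have height at most $e^{-t+O(\eta t)}$. In the case of a path, they lie within distance $e^{-t+O(\eta t)}$ of $z_{-n_1}$.
\end{enumerate}
\end{proposition}

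\begin{proof}
As $\Gamma<\Lambda$, there is $\theta\in(0,1)$ with $g(n_2)\ge\theta t$. Also $g(n_2)-g(-n_1)=t+O(1)$ and $n_1+n_2=O(t)$. In this proof $C$ denotes constants that depend only on $f$ and $\nu_*$.

\emph{Step 1: the final time.} To reach a height that does not depend on $\eta$ and $t$, we need uniform estimates near the end of the orbit. We get them by a selection in the manner of Pliss \cite{Pliss}. For $j\ge0$ let $b(j)=S_j\gamma_q(z_0)-\log|\xi_j|$. By \eqref{block}, for $0\le k\le j$,
\begin{equation}\label{b}
1\le\|G^{j-k}_{z_k}\|\,|\xi_k|/|\xi_j|\le Ce^{b(j)-b(k)} .
\end{equation}
In particular $b(j)\ge b(k)-C$. Let $n\in[0,n_2]$ maximize
\[
\Psi(j)=\log|\xi_j|-Lb(j)-j\Gamma_*/2 .
\]
By (P1) and (P2), $\Psi$ differs by $O(\eta t)$ from a linear function of slope at least $\Gamma_*/4$. Hence $n=n_2-O(\eta t)$. For $0\le k\le n$ maximality gives
\[
a(n-k)\ge\log\frac{|\xi_n|}{|\xi_k|}\ge(n-k)\frac{\Gamma_*}2+L\bigl(b(n)-b(k)\bigr).
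\]
Define $D_k=\max_{k\le j\le n}\|G^{j-k}_{z_k}\|\,|\xi_k|/|\xi_j|$. The last display and \eqref{b} yield
\begin{equation}\label{end}
|\xi_k|\le Ce^{-2c(n-k)}|\xi_n|,\qquad D_k\le Ce^{c(n-k)/2}\qquad(0\le k\le n).
\end{equation}
By (P1) we can choose $\omega=C_3\eta t$, with a constant $C_3\ge2$, such that
\begin{equation}\label{omega}
D_k\le e^{\omega/3},\qquad e_{ij}\le\omega/3\qquad(-n_1\le i,j,k\le n).
\end{equation}

\emph{Step 2: the tube.} Let $\rho$ and $\bar H$ be small constants, to be fixed below. Rescale the vectors $\xi_k$ so that $|\xi_n|=\bar H$. Then
\begin{equation}\label{xi}
|\xi_k|=e^{-t+(k+n_1)\Gamma+O(\eta t)}\le e^{-\theta t+O(\eta t)}\qquad(-n_1\le k\le0).
\end{equation}
For $-n_1\le k\le n$ put
\[
\rho_k=\rho\max\{e^{-c(n-k)},e^{-\omega}\},\qquad H_k=3|\xi_k|,\qquad H_k^-=|\xi_k|/D_k .
\]
Then $\rho_k=\rho e^{-\omega}$ for $k\le n-\omega/c$, and this range contains all $k\le0$. We have $\tau_k\le C\rho_kD_{k+1}$. To sum the $\tau_k$, use \eqref{end} for $k>n-\omega/c$ and \eqref{omega} for the remaining $O(t)$ indices. To sum the $H_k/\rho_k$, use \eqref{end} for $k\ge0$ and \eqref{xi} for $k<0$. For large $t$ this gives
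\[
\sum_k\tau_k\le C\rho,\qquad\sum_k\kappa_k\le C(\rho+\bar H/\rho).
\]
Fix first $\rho$ and then $\bar H$ so that $\sum\tau_k\le1/4$ and $\sum\kappa_k\le\kappa$. This choice does not depend on $\mu$, $\eta$, $K$ or $t$. Put $\delta_0=\bar H/3$.

Define norms on $E^\perp_{z_k}$ by
\[
|y|^*_k=\max_{k\le j\le n}\frac{|G^{j-k}_{z_k}y|}{|\xi_j|},\qquad
|y|_k=\frac12\prod_{-n_1\le i<k}(1-\tau_i)\cdot|y|_k^* .
\]
Then $|\xi_k|_k^*=1$, $|Gy|^*_{k+1}\le|y|_k^*$, and $|y|/|\xi_k|\le|y|_k^*\le|y|/H_k^-$. The factor in front of $|y|_k^*$ lies in $[\frac13,\frac12]$. Hence these data form a tube along $z_{-n_1},\dots,z_n$ that satisfies the assumptions of Proposition~\ref{P1}.

\emph{Step 3: escape and volume.} Put $r=\rho e^{-\omega}$ for a half path and $r=e^{-t}$ for a path. Let $X$ be the set of points of $P_{-n_1}$ with
\[
|v^s|\le r,\qquad|y-\xi_{-n_1}|\le H^-_{-n_1}/4,
\]
whose orbits pass through all the boxes. Write $(v_k,y_k)\in P_k$ for such an orbit. By \eqref{Q},
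\[
|y_{k+1}-\xi_{k+1}|^*_{k+1}\le|y_k-\xi_k|_k^*+\tau_k .
\]
Thus $|y_n-\xi_n|_n^*\le1/2$, which means
\begin{equation}\label{final}
\bar H/2\le|y_n|\le3\bar H/2 .
\end{equation}
So $X$ is disjoint from $\BB_{\delta_0}$.

For each admissible value of $(v^s,y)$, the set of points of $P_{-n_1}$ with these coordinates is a $u$-disc. By Proposition~\ref{P1} it meets $X$ in a set of $d_u$-dimensional measure at least $C^{-1}J_{n+n_1}(z_{-n_1})^{-1}$. Fubini's theorem, (P2), (P3), \eqref{omega} and \eqref{xi} now give
\[
m(X)\ge r^{d_s}\exp\bigl(-td_\perp-n_1d_u\Lambda-n_2\chi_*-O(\eta t)\bigr).
\]
This is assertion 1. Assertion 2 follows from $|v_k|,|y_k|\le\rho e^{-\omega}$ for $k\le n-\omega/c$. The bound on the heights in assertion 3 follows from \eqref{xi}.

\emph{Step 4: localization.} It remains to bound $|v_{-n_1}|$ for a path. Let $-n_1\le k\le0$. Since $\Gamma<\Lambda$ and $n_1\Lambda=t+O(\eta t)$, \eqref{xi} gives $|y_k|\le e^{k\Lambda+O(\eta t)}$. Put $Y=\max_{-n_1\le k\le0}e^{-k\Lambda}|v_k|$ and $R_k=R(v_k,y_k)$. By \eqref{RQ}, $|R_k|\le C(|v_k|^2+|y_k|)$, so
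\[
e^{-k\Lambda}|R_k|\le Ce^{-\omega}Y+e^{O(\eta t)} .
\]
We solve the recursion $v_{k+1}=DTv_k+R_k$ backwards from time $0$ in $E^u$, using (P3) and \eqref{omega}, and forwards from time $-n_1$ in $E^s$. This yields
\[
e^{-k\Lambda}|v_k^u|\le e^{\omega/3}\Bigl(1+\sum_{k\le j<0}e^{-j\Lambda}|R_j|\Bigr),\qquad
e^{-k\Lambda}|v_k^s|\le e^{n_1\Lambda-t}+\sum_{-n_1\le j<k}e^{-j\Lambda}|R_j| .
\]
Therefore $Y\le e^{O(\eta t)}+Cn_1e^{-2\omega/3}Y$. For large $t$ this implies $Y\le e^{O(\eta t)}$, and hence $|v_{-n_1}|\le e^{-t+O(\eta t)}$.
\end{proof}

Next we add up these sets by an entropy count, as is done for large deviation lower bounds \cite{Young}. We use Katok's formula \cite{Katok} in this form: for each $\eta>0$ there is $\rho_*>0$ such that, for all large $n$, every set of $\nu_*$-measure at least $1/2$ contains an $(n,\rho_*)$-separated set with at least $e^{n(h_{\nu_*}-\eta)}$ elements.

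\begin{corollary}\label{C2}
Let $Y\subseteq A$ be compact with $\nu_*(Y)\ge1/2$. Suppose that each $x'\in Y$ is assigned an $(\eta,K)$-path (or each a half path) with $d(z_k,T^kx')\le K\lambda^{-k}$ for $k\ge0$, and an integer $n_1$ as in Proposition~\ref{P3}. Then a finite union of the corresponding sets $X$ has volume at least
\[
\exp\bigl(-td-s_*t(1-\Gamma/\Lambda)-O(\eta t)\bigr)\quad\text{for paths,}\qquad
\exp\bigl(-td-s_*t-O(\eta t)\bigr)\quad\text{for half paths.}
\]
\end{corollary}

\begin{proof}
The numbers $n_2$ differ from each other by $O(\eta t)$. Let $n_3=n_2-O(\eta t)$ be a time up to which assertion 2 holds for all $x'$. Fix $k_0$ with $K\lambda^{-k_0}\le\rho_*/4$, and apply Katok's formula to $T^{k_0}Y$. We obtain $\exp(n_2h_{\nu_*}-O(\eta t))$ points $x'$ whose (half) paths are pairwise $\rho_*/2$ apart at some time in $[0,n_3]$. There are only $O(t)$ values of $n_1$, so we may assume that they all have the same $n_1$. By assertion 2 their sets $X$ are then disjoint. Now use assertion 1 and the identity $n_2(\chi_*-h_{\nu_*})=s_*n_2\Gamma_*=s_*(t-n_1\Gamma)+O(1)$, which follows from \eqref{sstar}.
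\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Decrease $\delta_0$, if necessary, so that $f$ is a local diffeomorphism on the $2\delta_0$-neighbourhood of $A$. Note that $m(V_\epsilon)$ is comparable to $\epsilon^{d_\perp}$.

Let $s<s_*$ and take $V'$ from Proposition~\ref{P2}. There is $j$ with $T^j\overline V\subseteq V'$. For small $\epsilon$ we then have $f^jV_\epsilon\subseteq V'_{C\epsilon}$, and the intermediate images stay within $\delta$ of $A$. On $V_\epsilon$ the map $f^j$ has bounded multiplicity and a Jacobian bounded away from zero. So Proposition~\ref{P2} with $n_1=0$ gives $m(V_\epsilon\setminus\BB_\delta)\le C\epsilon^{d_\perp+s}$. As $s<s_*$ is arbitrary, the lower limit in Theorem~\ref{T1} is at least $s_*$.

For the opposite bound choose an open set $V^0$ that meets $A$ and satisfies $\overline{V^0}\subseteq V$. The orbit of $\nu_*$-a.e.\ $x'$ is $\nu_*$-generic. By Oseledets' theorem for the dual cocycle, it also carries covectors with $\zeta_{k-1}=G^*\zeta_k$ and $|\zeta_k|=e^{-k\Gamma_*+o(k)}$. Pick $z_0\in V^0\cap W^s(x')$. Lemmas \ref{L1} and \ref{L2}, applied from a time on at which the two orbits are close, give covectors $\zeta_k'$ with the same two properties along the orbit of $z_0$.

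Take a unit vector $\xi_0$ with $\zeta'_0(\xi_0)\ne0$. Since $\zeta_k'(G^k\xi_0)$ is constant, $|G^k\xi_0|\ge e^{k\Gamma_*-o(k)}$. The reverse inequality follows from \eqref{generic}. So $z_0$ and $\xi_0$ define a half path.

Fix $\eta$. Let $Y_K$ be the set of those $x'$ for which there is an $(\eta,K)$-half path with $z_0\in\overline{V^0}$ and $d(z_k,T^kx')\le K\lambda^{-k}$ for all $k\ge0$. The sets $Y_K$ are compact and increase to a set of full $\nu_*$-measure. Fix $K$ with $\nu_*(Y_K)\ge1/2$. By assertions 2 and 3 of Proposition~\ref{P3}, the sets $X$ lie in $V_\epsilon\setminus\BB_\delta$ if $t=(1+C\eta)\log(1/\epsilon)$ with a suitable constant $C$. Corollary~\ref{C2} gives $m(V_\epsilon\setminus\BB_\delta)\ge\epsilon^{d_\perp+s_*+O(\eta)}$ for small $\epsilon$. Let $\eta\to0$. \qed

\section{The stability index: Proofs of Theorems \ref{T2} and \ref{T3}}\label{s5}

\subsection{Proof of Theorem \ref{T2}, part 1}
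Let the orbit of $x$ be $\mu$-generic, and put $t=\log(1/\epsilon)$. Fix $s<s_*$ and a small $\eta$ with $\Gamma+6\eta<\Lambda$. Take $\ell$ in Proposition~\ref{P2} so large that $\int\gamma_\ell\,d\mu\le\Gamma+\eta$.

Over $A$ the cocycle $Df$ is block triangular with diagonal blocks $DT$ and $G$. So its top exponent with respect to $\mu$ is $\max\{\Lambda,\Gamma\}=\Lambda$. The bound \eqref{block} for $a_k=\log\|Df^k\|$ holds, with the same proof, along orbit segments near $A$. By uniform continuity there are therefore $r\in(0,\rho']$ and $C_x$ such that
\[
\|Df^k(w)\|\le C_xe^{k(\Lambda+\eta)}\qquad\text{whenever }d(f^jw,T^jx)\le r\text{ for all }j<k .
\]
By induction, for small $\epsilon$ the set $f^kU_\epsilon(x)$ lies within $r$ of $T^kx$ for all $k\le n_1:=\lfloor t/(\Lambda+2\eta)\rfloor$. For these $k$ we also have $S_k\gamma_\ell(x)+4\eta k\le k(\Gamma+6\eta)+O(1)$. Hence \eqref{follow} holds for $W=U_\epsilon(x)$ when $\epsilon$ is small. Since $S_{n_1}\phi(x)\le n_1(-d_u\Lambda+s\Gamma)+O(\eta t)$, Proposition~\ref{P2} yields
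\[
m(U_\epsilon(x)\setminus\BB_\delta)\le\epsilon^{\dim M+s(1-\Gamma/\Lambda)-O(\eta)} .
\]
Let $\eta\to0$ and $s\to s_*$. The resulting exponent is positive, so $\Sigma_\epsilon(x)\to1$ and $\sigma_-(x)=0$. \qed

\subsection{Connecting $\mu$ to $\nu_*$}
For part 2 we need orbits along which one and the same vector realizes the top exponent of $\mu$ in the past and that of $\nu_*$ in the future. The construction is modelled on the spanning argument of Bochi and Garibaldi \cite{BG}. They use both stable and unstable holonomies. Unstable holonomies need not exist here, and Lemma~\ref{L2} replaces them for the vectors that matter.

Condition (B) is the stable half of fibre bunching. It provides stable holonomies; see \cite[Proposition 4.2]{KS}, whose construction uses only this half. These are linear isomorphisms
\[
\HH_{z',z}=\lim_{k\to\infty}(G^k_z)^{-1}G^k_{z'}:E^\perp_{z'}\to E^\perp_z\qquad(z'\in W^s(z)),
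\]
where nearby fibres are identified as before. They satisfy $\HH_{z,z''}\HH_{z',z}=\HH_{z',z''}$ and $G_z\HH_{z',z}=\HH_{Tz',Tz}G_{z'}$, and they are continuous on pairs of points in a common local stable manifold. In particular they preserve the forward growth rates of vectors. For expanding $T$ the defining sequence is eventually constant, and these properties are immediate.

Let $\hat A$ be the space of full orbits $\hat x=(x_k)$ in $A$, and let $\hat\mu$ be the lift of $\mu$ to $\hat A$. By the theorems of Birkhoff and Oseledets, $\hat\mu$-a.e.\ $\hat x$ has a $\mu$-generic past and carries a non-zero orbit of vectors with $\log|\xi_{-k}|=-k\Gamma+o(k)$ as $k\to\infty$.

\begin{lemma}\label{L3}
Assume {\rm(I)} and {\rm(B)}, and let $\hat x$ have these two properties. For $\nu_*$-a.e.\ $x'$ there are an integer $\ell$, a full orbit $(z_k)$ in $A$ and vectors with $\xi_{k+1}=G\xi_k$ and $|\xi_0|=1$, such that
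\[
\lim_{k\to-\infty}d(z_k,x_{k+\ell})=0,\qquad z_0\in W^s(x'),\qquad\log|\xi_k|=g(k)+o(|k|)\quad(k\to\pm\infty).
\]
\end{lemma}

\begin{proof}
By a \emph{tail} at $z'\in A$ we mean a backward orbit of $z'$ that is asymptotic to some shift of $\hat x$, together with a vector $\xi\in E^\perp_{z'}$ whose preimages along this orbit have length $e^{-k\Gamma+o(k)}$. Define
\[
W(z)=\operatorname{span}\{\HH_{z',z}\xi:\ z'\in W^s(z),\ \xi\text{ is the vector of a tail at }z'\}.
\]
Then $G_zW(z)\subseteq W(Tz)$, the holonomies preserve $W$, and $W(x_0)\ne0$.

We claim that each spanning vector $\HH_{z',z}\xi$ of $W(z)$ is a limit of vectors in $W(\tilde z)$ as $\tilde z\to z$ in $A$. Choose $j$ such that $T^jz'$ lies well inside the local stable manifold of $T^jz$; in the expanding case this means $T^jz'=T^jz$. The local product structure at time $j$, or an inverse branch of $T^j$, gives a point $\tilde z'\in W^s(\tilde z)$ on the local unstable manifold of $z'$. It satisfies $\tilde z'\to z'$ and $\HH_{\tilde z',\tilde z}\to\HH_{z',z}$. The point $\tilde z'$ has a backward orbit that stays within $\beta\lambda^{-k}$ of that of the given tail, where $\beta\to0$. The backward orbit of the given tail is $\mu$-generic, so \eqref{generic} shows that Lemma~\ref{L2} applies. It produces a tail at $\tilde z'$ whose vector tends to $\xi$. This proves the claim.

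By the claim, the set on which $\dim W$ is maximal is open. It is non-empty and a union of sets $W^s(z)$. Each $W^s(z)$ is dense, so this set is all of $A$. Thus $\dim W$ is constant, and by the claim again $W$ is a continuous invariant subbundle.

The bundle $W$ contains the vectors $\xi_{-k}$ carried by $\hat x$. So \eqref{generic}, applied to $G|_W$, shows that $\Gamma_W(\mu)=\Gamma$. By (I), $\Gamma_W(\nu_*)=\Gamma_*$. Hence for $\nu_*$-a.e.\ $x'$ all vectors of $W(x')$ outside a proper subspace have forward exponent $\Gamma_*$. One of the spanning vectors $\HH_{z',x'}\xi$ lies outside this subspace, and then $\xi$ itself has forward exponent $\Gamma_*$. Continue its tail by the forward orbit of $z'$, and normalize.
\end{proof}

\subsection{Proof of Theorem \ref{T2}, part 2}
Fix a small $\eta$. Let $\mathcal R_K\subseteq\hat A\times A$ be the set of pairs $(\hat x,x')$ for which there are an $(\eta,K)$-path and an integer $|\ell|\le K$ with
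\[
d(z_k,x_{k+\ell})\le K\lambda^{k}\quad(k\le0),\qquad d(z_k,T^kx')\le K\lambda^{-k}\quad(k\ge0).
\]
These sets are compact and increase with $K$. By Lemma~\ref{L3} and Fubini's theorem their union has full $\hat\mu\times\nu_*$-measure. So for some $K$ the set
\[
\mathcal G=\bigl\{\hat x:\ \nu_*\{x':(\hat x,x')\in\mathcal R_K\}\ge1/2\bigr\}
\]
has positive $\hat\mu$-measure.

For $\hat\mu$-a.e.\ $\hat x$ the forward orbit of $x=x_0$ is $\mu$-generic, and the shifts of $\hat x$ visit $\mathcal G$ with positive frequency. For each large $t$ there is therefore a visiting time $n$ with $|n-t/\Lambda|\le\eta t/2$. We obtain a compact set $Y$ with $\nu_*(Y)\ge1/2$, and for each $x'\in Y$ an $(\eta,K)$-path and an integer $n_1=n+\ell$ with
\[
|n_1-t/\Lambda|\le\eta t,\qquad d(z_k,x_{k+n_1})\le K\lambda^k\quad(k\le0).
\]

For a constant $k_0=k_0(K)$, the point $z_{-k_0}$ lies on the local unstable manifold of $x_{n_1-k_0}$. Join the two points by a curve of bounded length in this manifold, and pull the curve back to time $0$. Along the way it stays within $C\lambda^{j-n_1+k_0}$ of $x_j$. Apply \eqref{block} to $\log\|(DT^k|_{E^u})^{-1}\|$, whose exponent is $-\Lambda$. By uniform continuity and the genericity of $x$, the curve is contracted by $e^{-n_1\Lambda+O(\eta t)}$. Hence $d(z_{-n_1},x)\le e^{-t+O(\eta t)}$.

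By assertion 3 of Proposition~\ref{P3}, all the sets $X$ lie in $U_\epsilon(x)\setminus\BB_\delta$ if $t=(1+C\eta)\log(1/\epsilon)$ with a suitable constant $C$. Corollary~\ref{C2} now gives, for all small $\epsilon$,
\[
m(U_\epsilon(x)\setminus\BB_\delta)\ge\epsilon^{\dim M+s_*(1-\Gamma/\Lambda)+O(\eta)} .
\]
Let $\eta\to0$ along a sequence. Together with part 1 this proves \eqref{index}. \qed

\subsection{Proof of Theorem \ref{T3}}
Since $\BB_\delta\subseteq\BB$, the upper bounds on the volume of the complement remain valid. For the lower bounds it suffices to show that the set $X$ in Proposition~\ref{P3} can be taken disjoint from $\BB$.

In Step 2 of its proof choose $\rho$ small enough for (R), and then $\bar H$ so small that $3\bar H\le\min\{\rho,H\}$, with $H$ from (R). By Proposition~\ref{P1} and \eqref{final}, each $u$-disc of Step 3 produces at time $n$ a disc as in (R) with $\bar H/2\le|y|\le3\bar H/2$. By the Arzel\`a--Ascoli theorem the discs of (R) with these height bounds form a compact family. As $O$ is open, the measure of the set of parameters $p$ at which such a disc lies in $O$ is lower semicontinuous on this family. It is positive by (R), and hence bounded below by a positive constant.

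Replace $X$ by $X\cap f^{-(n+n_1)}O$. This set is disjoint from $\BB$. By the Jacobian bound of Proposition~\ref{P1}, the volume estimate of Step 3 changes only by a constant factor. \qed

\end{document}
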